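\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PS}{\mathbb{P}_{\mathbf{\Sigma}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On flats of fans and $\mathrm{H}$-trivial line bundles on toric DM stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Wang gave a sufficient condition for a smooth toric Deligne-Mumford stack to have infinitely many line bundles with trivial cohomology, and asked whether it is necessary. We prove that it is necessary, in every dimension, if the Picard rank is at most four or if at most one minimal subspace is a union of cones of the fan. Both bounds are sharp. These results come from a necessary and sufficient local criterion valid for all fans. We also show that the problem is NP-complete in dimension three, and that its answer can depend on the characteristic in dimension five.
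\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A line bundle is \emph{$\mathrm H$-trivial} \cite{W}, or \emph{immaculate} \cite{ABKW}, if all of its cohomology vanishes. Such bundles occur as differences of members of exceptional collections of line bundles, which leads to the following question.

\smallskip
{\em Which proper smooth toric DM stacks carry infinitely many $\mathrm H$-trivial line bundles?}

\smallskip
Let $\PS$ be the stack of a complete stacky fan $\mathbf\Sigma=(\Sigma,\{v_i\}_{i=1}^n)$ of dimension $m$. Its Picard rank is $r=n-m$. Let $c$ be the number of pairs of collinear rays. For $m=2$, Wang \cite{W} showed that the answer is given by the condition $c>0$. See also \cite{P} for related vanishing results.

A $\Sigma$-piecewise linear function $\psi$ restricts to a linear function $\psi_\sigma$ on each maximal cone $\sigma$. We call $\psi$ \emph{degenerate} if the convex hull $\Lambda_\psi$ of the $\psi_\sigma$ has dimension less than $m$.

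\begin{theorem}[{\cite[Theorems 2.14 and 4.12]{BW}}]\label{bw}
If $\Sigma$ admits a nonlinear degenerate function, then $\PS$ has infinitely many $\mathrm H$-trivial line bundles. The converse holds if $m=3$ and $c\le1$.
\end{theorem}

Borisov and Duncan \cite{BD} later found a necessary and sufficient condition in terms of all the forbidden cones in $\mathrm{Pic}_\R(\PS)$. They left open the converse in Theorem \ref{bw}, even for toric varieties of dimension three. We determine the exact range in which this converse holds.

In higher dimensions, collinear pairs are replaced by the following notion. A \emph{flat} of $\Sigma$ is a nonzero proper linear subspace which is a union of cones. Let $k$ be the number of flats that are minimal under inclusion.

\smallskip\noindent
{\bf Theorems \ref{range} and \ref{sharp}.}
{\em The converse in Theorem \ref{bw} holds if $k\le 1$, if $r\le4$, or if $m+c\le4$. For every $m\ge3$ it fails for a Fano stack with $k=2$, $r=5$ and $c=\max(0,5-m)$. It also fails for smooth projective toric varieties of every dimension $m\geq 3$, and for a smooth toric Fano variety.}

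\smallskip
The proof rests on our first main result, Theorem \ref{main}, which is a criterion valid for every fan. It involves only the flats and the stars of cones of codimension less than $k$. For $k\le3$ it needs no homology at all.

\smallskip\noindent
{\bf Theorem \ref{three}.}
{\em Suppose that $m\geq 2$ and $k\le3$. Then $\PS$ has infinitely many $\mathrm H$-trivial line bundles if and only if there is a nonlinear $\Sigma$-piecewise linear function $\psi$ with the following property: for each cone $\tau$ of codimension two there is a flat on which all $\psi_\sigma$ with $\sigma\supseteq\tau$ agree with $\psi$.}

\smallskip
The bound $k\le 3$ is also sharp. The condition of Theorem \ref{bw} does not involve the ground field, and by \cite[Proposition 3.8]{BW} it amounts to $n$ systems of linear equations. Our last results show that a general criterion cannot be field independent and, unless $\mathrm{P}=\mathrm{NP}$, cannot be tested in polynomial time.

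\smallskip\noindent
{\bf Theorems \ref{np} and \ref{char}.}
{\em For $m=3$, it is NP-complete to decide whether $\PS$ has infinitely many $\mathrm H$-trivial line bundles. The answer is independent of the ground field if $m\le4$ or $k\le5$, but it depends on the characteristic for a fan with $m=5$ and $k=6$.}

\smallskip
Section \ref{prelim} recalls the cohomology of line bundles and states the first main result, which is proved in Section \ref{first}. Section \ref{second} establishes the converse in Theorem \ref{bw} in the stated range. Section \ref{dim3} treats dimension three with any number of collinear pairs. Section \ref{higher} contains the examples in higher dimensions, and Section \ref{comments} lists what remains open.

\section{Line bundles and piecewise linear functions}\label{prelim}

Let $N$ be a lattice of rank $m$ with dual $M$. Let $\Sigma$ be a complete simplicial fan in $N_\R$, with a nonzero lattice point $v_i$ chosen on each ray. We consider the stack $\PS$ of \cite{BCS} over an algebraically closed field $\Bbbk$ whose characteristic divides none of the determinants of the maximal cones. Homology is reduced and has coefficients in $\Bbbk$. In particular, the complex $\{\emptyset\}$ is not acyclic.

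We identify a cone with its set of rays, and a ray with $v_i$ or with $i$. Thus $\Sigma$ is a simplicial sphere, and $C_I$ denotes its subcomplex induced on $I$. The span of a cone $\tau$ is $\langle\tau\rangle$. A \emph{function on $\Sigma$} is a real function on $N_\R$ which is linear on each cone. Its \emph{creases} are the cones $\sigma\cap\sigma'$ of codimension one with $\psi_\sigma\ne\psi_{\sigma'}$.

\begin{proposition}[{\cite[Propositions 3.3 and 4.1]{BH}}]\label{coh}
The group $\mathrm{Pic}(\PS)$ is the quotient by $M$ of the group of functions $\varphi$ on $\Sigma$ with all $\varphi(v_i)\in\Z$. The line bundle given by $\varphi$ has cohomology
$$\mathrm H^j(\PS,\mathcal L_\varphi)\cong\bigoplus_{u\in M}\widetilde H_{m-j-1}\big(C_{\{i\,:\,\varphi(v_i)\ge u\cdot v_i\}}\big).$$
\end{proposition}

The \v{C}ech computation that proves this formula is valid over any field. Given a function $\psi$ on $\Sigma$, put
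$$H_i=\{u\in M_\R: u\cdot v_i=\psi(v_i)\},\qquad I(u)=\{i:\psi(v_i)>u\cdot v_i\}.$$

\begin{definition}
The function $\psi$ is \emph{thin} if $C_{I(u)}$ is acyclic for every $u\notin\bigcup_iH_i$.
\end{definition}

This restates the condition on the class of $\psi$ in statement (3) of \cite[Section 5]{BW}. In the language of \cite{HKP}, all asymptotic cohomological functions vanish at that class.

It suffices to test a dense set of points $u$. The complex $C_{I(u)}$ is homotopy equivalent to $\{x\in N_\R:\psi(x)>u\cdot x\}$ by \cite[Corollary 3.3]{BW}, so thinness depends on $\psi$ and not on the fan. By Alexander duality, $C_I$ is acyclic if and only if $C_{I^c}$ is. Hence thinness is preserved by real multiples, as well as by adding linear functions.

A \emph{relation} is a vector $\lambda\in\R^n$ with $\sum\lambda_iv_i=0$. We write $\psi[\lambda]=\sum\lambda_i\psi(v_i)$. This functional on the $r$-dimensional space of relations vanishes exactly when $\psi$ is linear. A \emph{circuit} is a nonzero relation of minimal support.

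\begin{lemma}\label{circuits}
Thinness of $\psi$ depends only on the signs of $\psi[\lambda]$ for the circuits $\lambda$.
\end{lemma}

\begin{proof}
Fix signs $\epsilon_i=\pm1$. By linear programming duality, the system $\epsilon_i(\psi(v_i)-u\cdot v_i)>0$ has no solution if and only if some nonzero relation has all $\epsilon_i\lambda_i\ge0$ and $\psi[\lambda]\le0$. Such a relation is a sum of circuits satisfying the inequalities $\epsilon_i\lambda_i\ge0$, so it may be taken to be a circuit.
\end{proof}

The next statement is \cite[Theorem 1.1]{BD}, one direction of which goes back to \cite{W}. We recall the argument because we need it in every characteristic.

\begin{proposition}\label{bd}
The stack $\PS$ has infinitely many $\mathrm H$-trivial line bundles if and only if there is a nonlinear thin function on $\Sigma$.
\end{proposition}

\begin{proof}
Let $\psi$ be nonlinear and thin. By Lemma \ref{circuits} we may assume that all $\psi(v_i)$ are integers. Choose $u_0\in M_\R$ with all $u_0\cdot v_i\notin\Z$. For integers $t>0$, the values $\lfloor t\psi(v_i)-u_0\cdot v_i\rfloor$ define distinct line bundles. The index sets in Proposition \ref{coh} are $I((u+u_0)/t)$, so these bundles are $\mathrm H$-trivial.

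Conversely, an infinite set of line bundles is unbounded in $\mathrm{Pic}_\R(\PS)$. So there are $\mathrm H$-trivial bundles $\mathcal L_{\varphi_j}$, points $u_j\in M_\R$ and numbers $t_j\to\infty$ such that $(\varphi_j-u_j)/t_j$ tends to a nonlinear $\psi$. If $\psi$ is not thin, take a closed ball $B$ that misses all $H_i$ and on which $C_{I(u)}$ is not acyclic. For large $j$, the ball $u_j+t_jB$ contains a lattice point, and this point contributes to the cohomology of $\mathcal L_{\varphi_j}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{easy}
Degenerate functions are thin. For any $\psi$, the complex $C_{I(u)}$ is acyclic if $u$ lies in an unbounded region of the arrangement $\{H_i\}$.
\end{lemma}

\begin{proof}
We use an observation from the proof of \cite[Proposition 3.1]{BW}. If some $x_0$ satisfies $(\psi_\sigma-u)\cdot x_0>0$ for all $\sigma$, then $\{\psi>u\}$ is the region above the graph of a continuous function, so it is contractible.

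If $\psi$ is degenerate, choose $x_0\ne0$ with $\psi_\sigma\cdot x_0$ independent of $\sigma$. The observation applies to $x_0$ or $-x_0$ for every $u$ outside a hyperplane. An unbounded region contains a half-line $u+\R_{\ge0}w$. The observation applies far along this half-line, with any $x_0$ such that $w\cdot x_0<0$.
\end{proof}

We now localize at a cone $\tau$. Let $M_\tau=\bigcap_{i\in\tau}H_i$. This is an affine space of dimension $\operatorname{codim}\tau$, and it contains $\psi_\sigma$ for all $\sigma\supseteq\tau$. A point of $M_\tau$ is \emph{generic} if it lies only on those $H_i$ that contain $M_\tau$. For $u\in M_\tau$, let $L_\tau(u)$ be the subcomplex of the link of $\tau$ induced on the vertices in $I(u)$.

The cones containing $\tau$ project to a complete fan in $N_\R/\langle\tau\rangle$. On this fan $\psi-u$ induces a function $\psi^\tau$, well defined up to linear functions.

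\begin{definition}
The cone $\tau$ is \emph{essential} if $\psi^\tau$ is not thin, that is, if $L_\tau(u)$ is not acyclic for some generic $u\in M_\tau$.

Let $W_1,\dots,W_l$ be those minimal flats on which $\psi$ is linear, and put $A_j=\{u\in M_\R:u|_{W_j}=\psi|_{W_j}\}$. The cone $\tau$ is \emph{anchored} if a single $A_j$ contains $\psi_\sigma$ for all maximal $\sigma\supseteq\tau$.
\end{definition}

\begin{remark}\label{rem}
Maximal cones are essential. A cone of codimension one is essential exactly when it is a crease, and the zero cone is essential exactly when $\psi$ is not thin.

If $\tau$ is essential, then the $\psi_\sigma$ with $\sigma\supseteq\tau$ affinely span $M_\tau$, by Lemma \ref{easy} applied to $\psi^\tau$. So an essential cone is anchored if and only if $M_\tau\subseteq A_j$ for some $j$. In that case $W_j\subseteq\langle\tau\rangle$.
\end{remark}

We can now state the first main result.

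\begin{theorem}\label{main}
Let $\psi$ be a nonlinear function on $\Sigma$ which is linear on exactly $l$ minimal flats. Then $l\le\min(k,r-1)$, and the following are equivalent:
\begin{enumerate}
\item $\psi$ is thin;
\item every essential cone is anchored;
\item $l\ge1$, and every essential cone of codimension less than $l$ is anchored.
\end{enumerate}
Hence $\PS$ has infinitely many $\mathrm H$-trivial line bundles if and only if some nonlinear $\psi$ satisfies $(3)$. In particular, there are only finitely many if $\Sigma$ has no flat.
\end{theorem}

\section{Proof of the first main result}\label{first}

The following lemma extends the perturbation argument of \cite[Lemma 4.5]{BW} to all cones in all dimensions.

\begin{lemma}\label{cross}
Let $\rho$ be a facet of a cone $\tau$ and let $u\in M_\tau$ be generic. There is at most one other cone $\tau'$ with facet $\rho$ and $u\in M_{\tau'}$. If it exists, then $M_{\tau'}=M_\tau$, and $\tau'$ lies in $\langle\tau\rangle$ on the other side of $\rho$.

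Let $u^\pm$ be generic points of $M_\rho$ close to $u$, on the two sides of $M_\tau$.
\begin{itemize}
\item[(a)] If $\tau$ is not essential, and $\tau'$ is absent or not essential, then $L_\rho(u^+)$ and $L_\rho(u^-)$ have the same homology.
\item[(b)] If $\rho$ is not essential and $L_\tau(u)$ is not acyclic, then $\tau'$ exists and $L_{\tau'}(u)$ is not acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\tau=\rho\cup\{v\}$ and $\tau'=\rho\cup\{v'\}$. Genericity of $u$ gives $M_{\tau'}=M_\tau$, hence $\langle\tau'\rangle=\langle\tau\rangle$. Distinct cones with the same span and a common facet lie on opposite sides of that facet. This proves the first assertions.

Label the points so that $v\in I(u^+)$. Since $u^\pm-u$ vanishes on $\rho$, we have $v\notin I(u^-)$ and $v'\in I(u^-)\setminus I(u^+)$. Thus $L_\rho(u^+)$ is obtained from $L_\rho(u)$ by attaching a cone with apex $v$ over $L_\tau(u)$. So the inclusion $L_\rho(u)\subseteq L_\rho(u^+)$ is a homology isomorphism if and only if $L_\tau(u)$ is acyclic. Likewise, $L_\rho(u)\subseteq L_\rho(u^-)$ is a homology isomorphism if and only if $\tau'$ is absent or $L_{\tau'}(u)$ is acyclic. This gives (a).

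In (b), both $L_\rho(u^\pm)$ are acyclic. The first inclusion is not a homology isomorphism, so $L_\rho(u)$ is not acyclic. Hence the second inclusion is not a homology isomorphism either.
\end{proof}

\begin{corollary}\label{regions}
For a nonmaximal cone $\rho$, let $\mathcal H_\rho$ be the arrangement of the hyperplanes $M_\tau\subset M_\rho$, where $\tau$ is essential and has $\rho$ as a facet. The homology of $L_\rho(u)$ is the same for all generic $u$ in a region of $\mathcal H_\rho$, and it vanishes if the region is unbounded.
\end{corollary}

\begin{proof}
Apply Lemma \ref{cross}(a) along a generic path in the region, and then apply Lemma \ref{easy} to $\psi^\rho$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
A nonzero intersection of flats is a flat. So distinct minimal flats meet only in $0$, and the sets $I_j$ of rays in $W_j$ are disjoint. The functional $\psi[\,\cdot\,]$ is nonzero and kills the relations supported on each $I_j$. Therefore
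\begin{equation}\label{count}
l\le\sum_{j=1}^l\big(|I_j|-\dim W_j\big)\le r-1.
\end{equation}

$(1)\Rightarrow(2)$. Let $\tau$ be essential. Choose $\tau_0$ of least dimension among the essential cones with $M_{\tau_0}\supseteq M_\tau$. Since $\psi$ is thin, $W=\langle\tau_0\rangle$ is nonzero. Fix a generic $u\in M_{\tau_0}$ for which $L_{\tau_0}(u)$ is not acyclic.

Let $\mathcal T$ be the set of cones $\tau_1$ such that $M_{\tau_1}=M_{\tau_0}$ and $L_{\tau_1}(u)$ is not acyclic. These cones span $W$, and $\psi=u$ on each of them. By the choice of $\tau_0$, none of their facets is essential. By Lemma \ref{cross}(b), each such facet has a member of $\mathcal T$ on both sides. Hence the cones of $\mathcal T$ cover $W$, and $\psi=u$ on $W$. Since $\psi$ is nonlinear, $W$ is proper, so it is a flat. It contains some $W_j$, and $M_\tau\subseteq M_{\tau_0}\subseteq A_j$.

$(2)\Rightarrow(3)$. Maximal cones are essential, so $l\ge1$.

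$(3)\Rightarrow(1)$. If $\psi$ is not thin, then the zero cone is essential and, by Remark \ref{rem}, not anchored. Choose an essential cone $\rho$ which is not anchored and has the least possible codimension $d$. Then $d\ge l\ge1$. Every member of $\mathcal H_\rho$ lies in some $A_j$, while $M_\rho$ does not, so this member equals $A_j\cap M_\rho$. Thus $\mathcal H_\rho$ has at most $d$ hyperplanes in a space of dimension $d$, and all its regions are unbounded. By Corollary \ref{regions}, $\rho$ is not essential. This is a contradiction.

The last assertions follow from Proposition \ref{bd}.
\end{proof}

To make the criterion explicit in codimension two we use \cite[Lemma 4.1]{W}, for which we give a short proof.

\begin{lemma}\label{two}
For $m=2$, a nonlinear thin function is linear on each side of a line.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cross}(b) to a crease and $\rho=0$. It shows that $\psi$ is linear on the line through the crease. We may assume that this line is $y=0$ and that $\psi$ vanishes on it. Then $f(x)=\psi(x,1)$ is bounded.

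Suppose that $f(x_1)\ne f(x_2)$ with $x_1<x_2$. Take an affine function $g$ whose values on $[x_1,x_2]$ lie strictly between these two numbers, and whose slope has the sign of $f(x_2)-f(x_1)$. Then $f-g$ alternates in sign at $-\infty,x_1,x_2,+\infty$. So $\{\psi>u\}$ is disconnected for an open set of $u$, which is impossible. Hence $f$ is constant. The same holds for $\psi(x,-1)$.
\end{proof}

Thus, for any $\psi$, a cone of codimension two which is not essential lies either in no crease, or in exactly two creases, and these span the same hyperplane.

\begin{theorem}\label{three}
Let $m\ge 2$ and let $\psi$ be nonlinear. If $\psi$ is thin, then every cone of codimension two is anchored. The converse holds if $l\le3$.

In particular, for $k\le3$ there are infinitely many $\mathrm H$-trivial line bundles on $\PS$ if and only if all cones of codimension two are anchored for some nonlinear $\psi$.
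\end{theorem}

\begin{proof}
Let $\psi$ be thin and let $\rho$ have codimension two. By Lemma \ref{two}, there is an essential cone $\tau\supseteq\rho$ with $\{\psi_\sigma:\sigma\supseteq\tau\}=\{\psi_\sigma:\sigma\supseteq\rho\}$. It is $\rho$ itself, a crease, or a maximal cone. Since $\tau$ is anchored, so is $\rho$.

Conversely, a cone containing an anchored cone is anchored. So for $l\le 3$ we obtain condition (3) of Theorem \ref{main}.
\end{proof}

We end the section with a tool for building examples. Let $\Xi\subseteq\Sigma$ be a subfan containing all rays. Star subdivide all cones $\sigma\notin\Xi$, in order of decreasing dimension, at interior rays $g_\sigma$. The resulting cones are
$$\rho\cup\{g_{\sigma_1},\dots,g_{\sigma_t}\},\qquad \rho\in\Xi,\quad\rho\subset\sigma_1\subset\dots\subset\sigma_t .$$
Now move the new rays slightly, keeping them rational, so that none of them lies in the span of $m-1$ other rays. We get a complete simplicial fan $\Sigma_\Xi$ containing $\Xi$. It is projective if $\Sigma$ is, since projectivity of a simplicial fan survives star subdivisions and small perturbations.

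\begin{lemma}\label{rigid}
Every flat of $\Sigma_\Xi$ is a union of cones of $\Xi$. Every crease of a thin function on $\Sigma_\Xi$ belongs to $\Xi$.
\end{lemma}

\begin{proof}
If a flat contained a new ray $g$, then $-g$ would lie in a cone spanned by at most $m-1$ other rays. This is excluded.

Suppose that a crease of a thin function contains a new ray. Choose an essential cone $\tau$ of least dimension containing a new ray $g$, so $\dim\tau\le m-1$. It has a facet $\rho$ which is not essential: take $\rho=0$ if $\tau$ is a ray, and a facet containing $g$ otherwise. Write $\tau=\rho\cup\{v\}$.

Lemma \ref{cross}(b) gives a cone $\rho\cup\{v'\}$ and a relation supported on $\rho\cup\{v,v'\}$ that involves both $v$ and $v'$. This relation has at most $m$ terms, so it involves only old rays. Hence $g\in\rho$, and all rays in the relation are adjacent to $g$. But the old rays adjacent to $g=g_\sigma$ lie in $\sigma$, so they are linearly independent. This is a contradiction.
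\end{proof}

\section{Proof of the second main result}\label{second}

In this section $\psi$ is a nonlinear thin function, and we look for conditions that force it to be degenerate. If $l=1$, then $\Lambda_\psi\subseteq A_1$ because maximal cones are anchored, so $\psi$ is degenerate. The next two propositions treat $l=2$ and $l=3$ in small Picard rank.

\begin{lemma}\label{coset}
Let $l=2$, and subtract a linear function so that $\psi$ vanishes on $W_1$ and $W_2$. On each coset of $W_1\oplus W_2$, the function $\psi$ is invariant under translation by $W_1$ or by $W_2$.
\end{lemma}

\begin{proof}
Fix nonzero $w_j\in W_j$. For generic $x$, the plane $P=x+\R w_1+\R w_2$ misses all cones of codimension at least three. By Theorem \ref{three}, near each point of $P$ the function $\psi|_P$ is constant along $w_1$ or along $w_2$.

Hence the closed set where $\psi|_P$ is not locally affine is, near each of its points, a single line parallel to $w_1$ or $w_2$. It is therefore a union of disjoint complete lines, say parallel to $w_1$. Then $\psi|_P$ is constant along $w_1$ near these lines, and so also on the strips and half-planes that they bound. If there are no such lines, then $\psi|_P$ is affine, and it is again constant along $w_1$ or $w_2$. In all cases
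\begin{gather*}
\big(\psi(x+w_1)-\psi(x)\big)\big(\psi(x+w_2)-\psi(x)\big)=0,\\
\psi(x+w_1+w_2)+\psi(x)=\psi(x+w_1)+\psi(x+w_2).
\end{gather*}
By continuity these identities hold for all $x$, $w_1$, $w_2$. For fixed $x$, the first shows that one of its two factors vanishes identically. The second then gives the claim.
\end{proof}

\begin{proposition}\label{ltwo}
If $l=2$ and $r\le4$, then $\psi$ is degenerate.
\end{proposition}

\begin{proof}
Normalize $\psi$ as in Lemma \ref{coset}. Let $\pi$ be the projection to $\bar N=N_\R/(W_1\oplus W_2)$ and put $d=\dim\bar N$. The set $J$ of rays outside $W_1\cup W_2$ has at most $d+2$ elements. Let $U_j\subseteq\bar N$ be the set of cosets on which $\psi$ is not $W_j$-invariant. These two sets are open and disjoint. If one is empty, then $\psi$ is degenerate, so assume that neither is.

Call a cone $\tau\subseteq J$ \emph{active} if the linear extension of $\psi|_\tau$ is nonzero on $\langle\tau\rangle\cap\ker\pi$. In this case $\psi$ is nonconstant on every coset that meets the relative interior $\tau^\circ$. So the connected set $\pi(\tau^\circ)$ lies in exactly one $U_j$, and we call $j$ the \emph{type} of $\tau$. An active face of $\tau$ has the same type, because $U_1$ and $U_2$ are open and disjoint.

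Choose $y\in U_j$ outside all proper subspaces spanned by vectors $\pi(v_i)$. The function $\psi$ is nonconstant on $\pi^{-1}(y)\cap\sigma$ for some maximal cone $\sigma$. Let $\tau_j$ be the face of $\sigma$ spanned by its rays in $J$. Deleting the coordinates along the other rays of $\sigma$ changes neither $\pi$ nor $\psi$. So $\tau_j$ is active and $y\in\pi(\tau_j)$. By the choice of $y$, the cone $\pi(\tau_j)$ has dimension $d$ and contains $y$ in its interior. Hence $\tau_j$ has type $j$ and at least $d+1$ rays.

The common face $\rho=\tau_1\cap\tau_2$ is not active. As $|J|\le d+2$, it is a facet of both cones. So there are vectors $z_j\in\langle\tau_j\rangle\cap\ker\pi$ outside $\langle\rho\rangle$. For $x\in\rho^\circ$ and small $t_j$ of a suitable sign, we have $x+t_jz_j\in\tau_j^\circ$. Thus $\pi(x)\in U_1\cap U_2$, a contradiction.
\end{proof}

\begin{proposition}\label{lthree}
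If $l=3$ and $r\le4$, then $\psi$ is degenerate.
\end{proposition}

\begin{proof}
By \eqref{count}, $r=4$ and $|I_j|=\dim W_j+1$. The lengths of the $v_i$ play no role, so we rescale them to make the indicator vectors $1_{I_j}$ relations. These three relations span the kernel of $\psi[\,\cdot\,]$. Fix a relation $\gamma$ with $\psi[\gamma]=1$.

\smallskip
{\bf Step 1: a monotone function.} For $t=(t_1,t_2,t_3)\in I_1\times I_2\times I_3$, put $\gamma^t=\gamma-\sum_j\gamma_{t_j}1_{I_j}$. Let $P(t)$ and $Q(t)$ be the sets where this nonzero relation is positive and negative. Each point of $N_\R$ has a unique nonnegative representation supported on a cone, so $P(t)$ and $Q(t)$ are not both cones.

Let $\lambda\in\R^n_{\ge0}$ vanish at $t_1,t_2,t_3$. Let $\mu$ be the nonnegative representation of $\sum\lambda_iv_i$ supported on a cone, and put $\theta=\psi[\mu-\lambda]$. Then
\begin{equation}\label{mu}
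\mu=\lambda+\theta\gamma^t+\sum_j\mu_{t_j}1_{I_j}.
\end{equation}
If $\theta>0$, then $P(t)$ is a cone. If $\theta<0$, then $Q(t)$ is a cone. If $\theta=0$, then $\mu=\lambda$, because no $I_j$ is a cone.

Take for $\lambda$ the indicator vector of the $m+1$ rays outside $t$. Then $\mu\neq\lambda$, so exactly one of $P(t)$, $Q(t)$ is a cone. Put $\Phi(t)=1$ if it is $P(t)$, and $\Phi(t)=0$ otherwise. Then $\Phi$ is a nondecreasing function of $\gamma_{t_1},\gamma_{t_2},\gamma_{t_3}$.

\smallskip
{\bf Step 2: jumps and maximal cones.} Let $t,t'$ differ only in the $j$-th coordinate, and let $\sigma$ be the set of the $m$ rays outside $t\cup t'$. Call $\{t,t'\}$ a \emph{jump in direction $j$} if $\Phi(t)\ne\Phi(t')$. We claim that this happens exactly when $\sigma$ is a cone.

For a jump, apply \eqref{mu} to $\lambda=1_\sigma$, with both $t$ and $t'$. We get $\theta=0$, so $\sigma$ is a cone. Conversely, if $\sigma$ is a cone, then $\gamma^t$ is not supported on it, so we may assume $\gamma_{t_j}<\gamma_{t'_j}$. Then $Q(t)$ and $P(t')$ lie in $\sigma$, and we have a jump.

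For such a cone, $\psi-\psi_\sigma$ vanishes on the two flats $W_h$ with $h\neq j$, since $\sigma$ contains a basis of each. So it vanishes on all rays outside $I_j$. As $\psi$ is nonlinear, $\psi_\sigma\notin A_j$.

It follows that no box $\{a,a'\}\times\{b,b'\}\times\{e,e'\}$ contains jumps in all three directions. Otherwise the complement of these six rays would be a cone of codimension two which is not anchored.

\smallskip
{\bf Step 3: some direction has no jumps.} By Step 2, a jump remains a jump when a suitable one of the other two coordinates is changed arbitrarily. Indeed, if it could be destroyed by a change in each of the two, we would get a box with jumps in all three directions.

Suppose there is a jump $\{(a,b,e),(a',b,e)\}$ in direction $1$. We may assume that $\gamma_a<\gamma_{a'}$ are consecutive values of $\gamma$ on $I_1$. After interchanging the last two coordinates if necessary, it is a jump for every $b$. By monotonicity, $\Phi(x,\cdot,z)$ is constant whenever
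$$(\gamma_x\le\gamma_a\text{ and }\gamma_z\le\gamma_e)\quad\text{or}\quad(\gamma_x\ge\gamma_{a'}\text{ and }\gamma_z\ge\gamma_e).$$
Every row and every column of $I_1\times I_3$ contains such a pair $(x,z)$. A jump in direction $2$ would persist along a row or a column, so there is none.

Thus some direction $j$ has no jumps. A maximal cone omits four rays, including one from each of $I_1,I_2,I_3$. By Step 2 it omits only one ray of $I_j$, so it contains a basis of $W_j$. Hence $\Lambda_\psi\subseteq A_j$.
\end{proof}

\begin{proposition}\label{four}
If $m=4$ and all flats have dimension two, then $\psi$ is degenerate.
\end{proposition}

\begin{proof}
Distinct flats are complementary. By Theorem \ref{main} and Remark \ref{rem}, the hyperplane $V$ spanned by a crease contains a flat $W$, which is then the only flat in $V$. Let $\rho$ be a facet of any crease in $V$. If $\rho$ is essential, then $\langle\rho\rangle$ contains a flat, so it equals $W$. Otherwise the crease continues across $\rho$ inside $V$. Hence the creases in $V$ cover a half of $V$ bounded by $W$.

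Suppose that two different flats $W\subset V$ and $W'\subset V'$ arise in this way. The two halves have the form $W+\R_{\ge0}w'$ and $W'+\R_{\ge0}w$, with $w\in W$ and $w'\in W'$. They share the cone spanned by $w$ and $w'$. So some two-dimensional cone of $\Sigma$ lies in a crease in $V$ and in a crease in $V'$. This cone is essential, so its span is a flat in $V\cap V'$, which is impossible.

Thus one flat $W$ lies in the spans of all creases, and all differences $\psi_\sigma-\psi_{\sigma'}$ vanish on $W$.
\end{proof}

Together these statements give the second main result.

\begin{theorem}\label{range}
Suppose that $k\le1$, or $r\le4$, or $m+c\le4$. Then $\PS$ has infinitely many $\mathrm H$-trivial line bundles if and only if there is a function $\psi$ on $\Sigma$ with $0<\dim\Lambda_\psi<m$. In the first two cases every thin function is degenerate.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{easy} and Proposition \ref{bd}. For necessity, take a nonlinear thin $\psi$. If $k\le1$, then $l=1$. If $r\le4$, then $1\le l\le3$. In both cases we have shown that $\psi$ is degenerate.

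Let $m+c\le4$. If some flat is a hyperplane $\ker f$, then $|f|$ is nonlinear and degenerate. Otherwise, either $m\le3$ and $k\le1$, or Proposition \ref{four} applies.
\end{proof}

\section{Dimension three case}\label{dim3}

In this section $m=3$, and we view $\Sigma$ as a geodesic triangulation of the sphere. A \emph{meridian} is half of a great circle, and its endpoints are its \emph{poles}. A ray is a \emph{corner} of $\psi$ if the creases containing it do not all lie in one plane. By Lemmas \ref{easy} and \ref{two}, the corners are the essential rays.

\begin{proposition}\label{crit3}
A function $\psi$ on $\Sigma$ is thin if and only if the following conditions hold.
\begin{itemize}
\item[(a)] The corners come in collinear pairs, and $\psi$ is linear on the line of each pair.
\item[(b)] Every bounded region cut out by the planes $H_i$ of the corners contains a generic $u$ such that $C_{I(u)}$ and $C_{I(u)^c}$ are nonempty and connected.
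\end{itemize}
\end{proposition}

\begin{proof}
Thinness implies (a) by Lemma \ref{cross}(b) with $\rho=0$. By Alexander duality, the condition on $u$ in (b) says that $C_{I(u)}$ is acyclic. Now apply Corollary \ref{regions} with $\rho=0$.
\end{proof}

Under (a) there are at most $c$ planes. So (b) is empty for $c\le3$, and it involves at most $\binom{c-1}{3}$ regions otherwise.

We next show that the hypothesis $c\le1$ in Theorem \ref{bw} cannot be relaxed.

\begin{proposition}\label{example}
There is a projective fan $\Sigma_0$ with $m=3$, $r=5$ and $k=c=2$ which has a nonlinear thin function but no nonlinear degenerate function. It has a smooth projective refinement $\Sigma_1$ of Picard rank $13$ with the same two properties.
\end{proposition}

\begin{proof}
Use coordinates $x,y,z$ and write $\bar e_i=-e_i$. The rays are $e_1,\bar e_1,e_2,\bar e_2$ and
$$a=(1,2,1),\quad a'=(0,0,1),\quad b=(2,0,-1),\quad b'=(-1,-1,-1).$$
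Put $h=3$ on the first four rays, $h=2$ on $a,a',b'$, and $h(b)=5$. Let $\Sigma_0$ be the normal fan of the polytope $\{u:u\cdot v_i\le h(v_i)\}$. The table lists twelve simple vertices $h_\sigma$ of this polytope. There are no others, since it has eight facets. The table also describes the function $\psi$ with $\psi(a)=1$, $\psi(b)=-1$ and $\psi=0$ on the remaining rays.
$$
\begin{array}{l|c|c||l|c|c}
\sigma&h_\sigma&\psi_\sigma&\sigma&h_\sigma&\psi_\sigma\\ \hline
a\,a'e_1&(3,-3/2,2)&y/2&a\,\bar e_1e_2&(-3,3,-1)&z\\
a\,a'\bar e_1&(-3,3/2,2)&y/2&b\,e_1\bar e_2&(3,-3,1)&z\\
b\,b'e_2&(0,3,-5)&(z-x)/3&a'b'\bar e_1&(-3,-1,2)&0\\
b\,b'\bar e_2&(2,-3,-1)&(z-x)/3&a'b'\bar e_2&(-1,-3,2)&0\\
a\,b\,e_1&(3,-1,1)&z&a'e_1\bar e_2&(3,-3,2)&0\\
a\,b\,e_2&(1/3,3,-13/3)&z&b'\bar e_1e_2&(-3,3,-2)&0
\end{array}
$$
The cones on the right are smooth. Those on the left have determinants $2,2,3,3,2,3$ up to sign. We obtain the smooth projective fan $\Sigma_1$ by successive star subdivisions at
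\begin{align*}
&(1,1,1)=\tfrac12(a+a'+e_1),&&(0,1,1)=\tfrac12(a+a'+\bar e_1),\\
&g=(1,0,-1)=\tfrac13(2b+b'+e_2),&&(0,0,-1)=\tfrac12(g+b'+e_2),\\
&g'=(0,-1,-1)=\tfrac13(b+2b'+\bar e_2),&&(1,-1,-1)=\tfrac12(g'+b+\bar e_2),\\
&(2,1,0)=\tfrac12(a+b+e_1),&&(1,1,0)=\tfrac13(a+b+e_2).
\end{align*}

Let $\Gamma$ be the edge graph of either fan. No edge of $\Sigma_0$ has been subdivided. So an arc of a great circle in $\Gamma$ cannot \emph{cross} an edge of $\Sigma_0$, that is, meet its interior transversally.

Up to a linear function, a nonlinear degenerate function is pulled back from a plane. Its creases therefore form either a great circle, or at least three meridians with common poles. In the second case the poles are vertices. We show that $\Gamma$ contains neither configuration.

\smallskip
{\bf Poles $\pm e_1$ and $\pm e_2$.} The cycle $a\,a'b'b$ separates $e_1$ from $\bar e_1$ and $e_2$ from $\bar e_2$. So a meridian in $\Gamma$ with these poles passes through $a$, $a'$, $b$ or $b'$. For the poles $\pm e_1$, the meridians through $b$ and $b'$ cross edges at $b'+e_2$ and $b+\bar e_2$. For the poles $\pm e_2$, the meridians through $a$ and $a'$ cross edges at $a'+e_1$ and $a+\bar e_1$. In each case two meridians remain, and they lie on the same side of the equator $z=0$.

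\smallskip
{\bf Other poles.} These occur only in $\Sigma_1$. They are $\pm p$ for $p=(1,1,1)$, $(0,1,1)$ and $(0,0,-1)$. Each $p$ is interior to a triangle of $\Sigma_0$, and a meridian in $\Gamma$ must leave this triangle through a vertex. The meridians through $e_1$, $a$ and $e_2$, respectively, cross edges at
$$3e_1-p=b+\bar e_2,\qquad 2a-3p=b+e_2,\qquad 2e_2-p=a+\bar e_1.$$
So at most two meridians remain in each case.

\smallskip
{\bf Great circles.} By the first case, a great circle in $\Gamma$ avoids $\pm e_1$ and $\pm e_2$. It cannot cross the edges $e_1\bar e_2$ and $\bar e_1e_2$, so it meets the open arc of the equator between $\bar e_1$ and $\bar e_2$. The only point of $\Gamma$ on this arc is $a'+b'$. So the circle contains the edge $a'b'$ and is given by $x=y$. But this circle crosses the edge $ab$ at $2a+b$.

\smallskip
Hence neither fan has a nonlinear degenerate function. Moreover, the flats of $\Sigma_0$ are $\R e_1$ and $\R e_2$, and $\psi$ vanishes on both. No ray lies both in a cone with $\psi_\sigma=y/2$ and in a cone with $\psi_\sigma=(z-x)/3$. So every ray is anchored, and $\psi$ is thin by Theorem \ref{three}.
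\end{proof}

\begin{example}
The criterion of Theorem \ref{three} fails for $k=4$. Let $\Sigma$ be the fan of coordinate octants, star subdivided at $\pm w$, where $w=(1,1,1)$. Let $\Xi$ consist of the cones in the positive and the negative octant. By Lemma \ref{rigid}, the flats of $\Sigma_\Xi$ are four lines. Let $\psi$ vanish outside the two octants and have $\psi(\pm w)=\pm1$. An old ray is anchored by its own line, and a new ray by any of the four.

By Lemma \ref{rigid} and Proposition \ref{crit3}(a), a thin function on $\Sigma_\Xi$ is a multiple of $\psi$ plus a linear function. However, $\psi$ is not thin. Indeed, on $\Sigma$ the point $u=(\frac14,\frac14,\frac14)$ gives the disconnected set $I(u)=\{w,-e_1,-e_2,-e_3\}$.
\end{example}

A projective simplicial fan has a strictly convex rational function which is positive on the rays. Replacing the $v_i$ by suitable multiples makes all its values on the $v_i$ equal. The stack then becomes Fano, and the thin functions do not change.

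\begin{theorem}\label{np}
Let $\Bbbk=\mathbb C$. Given a complete stacky fan of dimension three, it is NP-complete to decide whether $\PS$ has infinitely many $\mathrm H$-trivial line bundles. This remains true for Fano stacks.
\end{theorem}

\begin{proof}
There are $O(n^4)$ circuits up to scaling. By Lemma \ref{circuits}, if there is a nonlinear thin function, then there is a rational one of polynomial bit size. It can be verified in polynomial time by Proposition \ref{crit3}. So the problem is in NP.

We reduce from the NP-complete problem {\sc Subset Product} \cite[SP14]{GJ}: given positive integers $w_1,\dots,w_s$ and $B$, is $B$ the product of a subfamily of the $w_i$? After appending ones, we may assume that $s\ge3$ is odd. Put $(\kappa_{1,0},\kappa_{1,1})=(1/B,w_1/B)$ and $(\kappa_{i,0},\kappa_{i,1})=(1,w_i)$ for $i>1$. The question is whether $\prod_i\kappa_{i,\epsilon_i}=1$ for some $\epsilon\in\{0,1\}^s$.

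\smallskip
{\bf Step 1: a network of curves.} For $1\le i\le s$, with subscripts read cyclically, put
$$p_i=(i,i^2,1),\quad t_i=(1,2i,0),\quad d_i=p_{i+1}-p_i,\quad \ell_i=y-2ix+i^2z .$$
In the plane $z=1$, the line $\ell_i=0$ is tangent to the parabola at $p_i$ and has direction $t_i$. Since $s$ is odd, no two $d_i$ are parallel.

For $e=0,1$, choose a rational point $q_{i,e}$ of this plane, on the outer side of the chord $p_ip_{i+1}$, with
$$\ell_{i+1}(q_{i,e})=\kappa_{i,e}\,\ell_i(q_{i,e})>0.$$
The line $\ell_{i+1}=\kappa_{i,e}\ell_i$ crosses the open chord. So this is possible, and we may take $q_{i,1}$ inside the triangle $p_iq_{i,0}p_{i+1}$.

For each $\epsilon$, write $q_i=q_{i,\epsilon_i}$. The directions $t_i$, $q_i-p_i$, $d_i$, $p_{i+1}-q_i$, $t_{i+1},\dots$ turn strictly counterclockwise and go around once. So the polygon $T_\epsilon=p_1q_1\cdots p_sq_s$ is strictly convex. Put $\delta(p_i)=t_i$ and $\delta(q_{i,e})=d_i$. The line through a vertex $v$ of $T_\epsilon$ with direction $\delta(v)$ meets $T_\epsilon$ only at $v$.

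Let $G_\epsilon$ consist of the following curves on the sphere: the sides of $T_\epsilon$, their antipodes, and, for each vertex $v$, the meridian from $v$ to $-v$ through $\delta(v)$. Their endpoints are called \emph{nodes}. These curves meet only at common endpoints. Indeed, two of the oriented supporting lines either have opposite directions, or meet ahead of one point of contact and behind the other. In both cases the meridians are disjoint.

Let $G=\bigcup_\epsilon G_\epsilon$, a union of $11s$ curves. Apart from the nodes, they meet only in three transversal crossings for each $i$. The meridian of $q_{i,1}$ crosses the side $q_{i,0}p_{i+1}$, the meridian of $q_{i,0}$ at $d_i$, and the antipode of the side $p_iq_{i,0}$. No two crossing points are antipodal.

\smallskip
{\bf Step 2: functions with creases in $G_\epsilon$.} Describe a side by its endpoints $(v,v')$, and a meridian by $(v,v')=(\pm v_0,\delta(v_0))$. Crossing the curve towards $\det(v,v',\cdot)>0$ changes the linear part of a function by $\omega\det(v,v',\cdot)$. The weight $\omega$ does not depend on which end is called $v$. Since the sphere is simply connected, a system of weights comes from a piecewise linear function if and only if $\sum\omega v'\in\R v$ at every node $v$, where the sum is over the curves ending at $v$.

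Let $x_1,\dots,x_{2s}$ be the vertices of $T_\epsilon$, and let $\omega_j$ be the weight of $x_jx_{j+1}$. Let $f_j$ be a nonzero linear form vanishing on $x_j$ and $\delta(x_j)$. The condition at $x_j$ requires
\begin{equation}\label{balance}
\omega_{j-1}f_j(x_{j-1})+\omega_jf_j(x_{j+1})=0,
\end{equation}
and then it determines the weight of the meridian. The conditions at the nodes $-x_j$ then hold exactly when the antipodal sides have weights $-\omega_j$.

The system \eqref{balance} has a nonzero solution if and only if the product of the $2s$ ratios $f_j(x_{j-1})/f_j(x_{j+1})$ is $1$. The ratio at $q_i$ is $1$, and the ratio at $p_i$ is $\ell_i(q_{i-1})/\ell_i(q_i)$. So a nonlinear function with creases in $G_\epsilon$ exists if and only if $\prod_i\kappa_{i,\epsilon_i}=1$.

Such a function is thin. Indeed, we may normalize it to vanish on $T_\epsilon$. It is linear along each meridian, so it vanishes at all nodes. Hence the planes $H_i$ of its corners pass through $0$ and cut out no bounded region. Corollary \ref{regions} applies.

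\smallskip
{\bf Step 3: thin functions with creases in $G$.} Every corner of such a function is a node or a crossing point. By Proposition \ref{crit3}(a) it is a node. So each curve has a constant weight, and of two crossing curves at most one has nonzero weight.

In particular, for each $i$ the meridian of some $q=q_{i,e}$ has weight zero. The two sides at $q$ lie in different planes, so they have weight zero, and so do the two sides at $-q$. Thus all creases lie in a single $G_\epsilon$.

\smallskip
{\bf Step 4: the fan.} The planes spanned by the curves of $G$ cut out a projective fan. Let $\Sigma$ be its barycentric subdivision, and let $\Xi$ consist of all rays and all cones lying over $G$. By Lemma \ref{rigid} and Steps 2 and 3, the projective fan $\Sigma_\Xi$ has a nonlinear thin function if and only if the instance of {\sc Subset Product} has a solution.

The construction takes polynomial time. There are polynomially many cones, and the $q_{i,e}$ solve rational linear systems of polynomial size. For the perturbation, replace the new rays $g$ one at a time by $g+\eta(t,t^2,t^3)$, where $\eta>0$ is a fixed small number of polynomial bit size. Each plane spanned by rays already placed excludes at most three values of $t$, so a polynomially bounded integer $t$ will do. Finally, linear programming finds a strictly convex function, and hence a Fano rescaling, of polynomial size.
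\end{proof}

\section{Examples in higher dimensions}\label{higher}

We use Ewald's canonical extension, also called the simplicial wedge \cite{Ew,CP}. Repetition of rays was used to construct Fano counterexamples in \cite{Ef}.

To \emph{double} the ray $v_1$, pass to $N\oplus\Z$ and replace $v_1$ by $v'=(v_1,-1)$ and $v''=(0,1)$. Declare a set of rays to be a cone of $\Sigma^+$ if it becomes a cone of $\Sigma$ when we delete $v'$ and $v''$, inserting $v_1$ if both were present.

Put $t_\pm=\max(\pm t,0)$. The formulas $\lambda'=\lambda_1+t_-$ and $\lambda''=\lambda_1+t_+$ match the nonnegative representations of $(x,t)$ with those of $x-t_-v_1$. So $\Sigma^+$ is a complete simplicial fan of dimension $m+1$ and Picard rank $r$. It is smooth if $\Sigma$ is.

A function $h$ is strictly convex exactly when the representation supported on a cone is always the unique minimizer of $\sum\lambda_ih(v_i)$ among nonnegative representations. Therefore a strictly convex $h$ stays strictly convex when $h(v_1)$ is split in any way as $h(v')+h(v'')$.

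\begin{lemma}\label{wedge}
If $\Sigma$ has a nonlinear thin function and no nonlinear degenerate function, then so does $\Sigma^+$. The flats of $\Sigma^+$ are the flats $W$ of $\Sigma$ with $v_1\notin W$, and the spaces $W\oplus\R$ for the flats with $v_1\in W$.
\end{lemma}

\begin{proof}
Modulo linear functions, every function $\psi^+$ on $\Sigma^+$ vanishes at $v'$ and $v''$. Such functions correspond to functions $\psi$ on $\Sigma$ with $\psi(v_1)=0$. The linear parts of $\psi^+$ are the vectors $(\psi_\sigma,0)$ and $(\psi_\sigma,\psi_\sigma\cdot v_1)$. So $\psi^+$ is linear if and only if $\psi$ is, and $\Lambda_{\psi^+}$ has full dimension if $\Lambda_\psi$ does.

Let $\psi$ be thin, and let $I^+$ be the index set of $\psi^+$ at a generic point $(u,s)$. If $I^+$ contains exactly one of $v',v''$, then $C_{I^+}$ is a cone with that apex. If it contains neither, then $C_{I^+}=C_{I(u)}$. If it contains both, then $C_{(I^+)^c}=C_{I(u)^c}$. In each case $C_{I^+}$ is acyclic.

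A flat of $\Sigma^+$ is positively spanned by its rays, so it contains both or neither of $v',v''$. The cones of $\Sigma^+$ meet $N_\R$ in the cones of $\Sigma$, so the flat has one of the listed forms. The correspondence of representations shows that the listed spaces are flats.
\end{proof}

\begin{theorem}\label{sharp}
Over $\mathbb C$, there are examples of each of the following kinds which have infinitely many $\mathrm H$-trivial line bundles but no function with $0<\dim\Lambda_\psi<m$:
\begin{itemize}
\item[(a)] for every $m\ge3$, a Fano stack with $k=2$, $r=5$ and $c=\max(0,5-m)$;
\item[(b)] for every $m\ge3$, a smooth projective toric variety;
\item[(c)] a smooth toric Fano variety with no collinear rays.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Lemma \ref{wedge} to the fans of Proposition \ref{example}. For (a), start with $\Sigma_0$ and double $e_1$, then $e_2$, then arbitrary rays, stopping in dimension $m$. Rescale the generators to get a Fano stack. For (b), double rays of $\Sigma_1$.

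For (c), take a strictly convex function $h$ on $\Sigma_1$ with integer values $h(v_i)\ge2$. Double rays and split their values until all values are $1$. The anticanonical class is then ample. Every original ray has been doubled, so no flat is a line.
\end{proof}

\begin{theorem}\label{char}
If $m\le4$, $k\le5$ or $r\le6$, then finiteness of the set of $\mathrm H$-trivial line bundles on $\PS$ does not depend on $\Bbbk$. There is a stacky fan with $m=5$ and $k=6$ for which this set is infinite in characteristic $0$ and finite in characteristic $2$.
\end{theorem}

\begin{proof}
By Alexander duality, subcomplexes of spheres of dimension at most three have torsion-free integral homology. So being essential does not depend on $\Bbbk$ for cones of codimension at most four. This settles $m\le4$. In the other two cases $l\le5$, and we use Theorem \ref{main}(3).

For the example, let $K$ be the six-vertex triangulation of $\R\mathbb P^2$. It contains all edges, and exactly one of any two complementary subsets of $\{1,\dots,6\}$. We take the fan $\Sigma$ of its Bier sphere \cite{JTZ}. The lattice is $N=\Z^6/\Z(1,\dots,1)$, and the cones are
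$$\{e_i:i\in A\}\cup\{-e_i:i\in B\},\qquad A,B\in K,\quad A\cap B=\emptyset.$$
This fan is smooth. It is complete because for each $x\in\R^6$ there is exactly one $\theta$ with both $\{i:x_i>\theta\}$ and $\{i:x_i<\theta\}$ in $K$. Its minimal flats are the six lines $\R e_i$, since a set of rays with a positive relation and no opposite pair spans $N_\R$.

Define $\psi$ by $\psi(\pm e_i)=\pm1$. It is nonlinear since $\sum e_i=0$. For generic $u$, the complex $C_{I(u)}$ is the join $K|_A*K|_{A^c}$, where $A=\{i:u\cdot e_i<1\}$ is nonempty. If $A^c$ is also nonempty, one factor is a nonempty simplex, so the join is acyclic. If $A^c$ is empty, as happens for $u=0$, the join is $K$. Hence $\psi$ is thin if and only if $\operatorname{char}\Bbbk\ne2$.

Let $\Xi$ consist of all rays and all faces of creases of $\psi$. Then $\psi$ is a function on $\Sigma_\Xi$, and this fan has $k=6$ by Lemma \ref{rigid}. In forming $\Sigma_\Xi$, subdivide at sums of generators, which preserves smoothness. Then perturb each new generator $g$ to $Lg+2w$, with $w\in N$ and $L$ large and odd. All determinants stay odd, so characteristic $2$ is allowed.

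Let $\varphi$ be any thin function on $\Sigma_\Xi$. Let $R_i$ be the union of the maximal cones of $\Sigma$ that omit both $e_i$ and $-e_i$. The function $\psi$ is linear on $R_i$. Deleting the vertex $i$ from $K$ leaves the five-vertex M\"obius band, whose triangles are the intervals of length three in a cyclic order. So the cones in $R_i$ correspond to the cyclic intervals $A$ of length two or three. These ten cones are joined in a cycle by common facets, which are not in $\Xi$.

By Lemma \ref{rigid}, $\varphi$ is therefore linear on each $R_i$. In particular it is a function on $\Sigma$. Since $\pm e_j\in R_i$ for $i\ne j$, we get $\varphi(-e_j)=-\varphi(e_j)$. Hence $\varphi-\frac16\big(\sum_j\varphi(e_j)\big)\psi$ is linear. Thus $\Sigma_\Xi$ has a nonlinear thin function exactly when $\psi$ is thin, and Proposition \ref{bd} completes the proof.
\end{proof}

\section{Comments}\label{comments}

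Section 5 of \cite{BW} compares three statements: there is a nonlinear degenerate function, there are infinitely many $\mathrm H$-trivial line bundles, and there is a nonlinear thin function. The last two are equivalent by \cite{BD}. Fix the dimension $m$ and upper bounds $r$, $k$, $c$ for the Picard rank, the number of minimal flats and the number of collinear pairs. By \cite{W} and Theorems \ref{range} and \ref{sharp}, the three statements are equivalent for all complex stacks within these bounds if and only if
$$m\le2,\qquad\text{or}\qquad r\le4,\qquad\text{or}\qquad k\le1,\qquad\text{or}\qquad m+c\le4 .$$

Our positive results apply to smooth toric varieties, but the examples that attain the thresholds are stacks. For smooth projective varieties we have shown only that the least Picard rank of a counterexample lies between $5$ and $13$. We also have not determined the least dimension of a smooth Fano counterexample, or whether Theorem \ref{np} holds for smooth projective threefolds.

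\end{document}
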